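\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\oB}{\overline{B}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\boldeta}{\boldsymbol{\eta}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
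\newtheorem{comm}{Comment}[section]

\title{\bf When is the occupation measure of a\\ $\psi$-super Brownian motion a packing measure?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\psi$ be a critical or subcritical branching mechanism with lower and upper indices $1<\bgamma\le\boldeta$. Duhalde and Duquesne showed that the occupation measure of the $\psi$-super Brownian motion in $\R^d$ is a packing measure on its range when $d>2\bgamma/(\bgamma-1)$ and $\psi$ satisfies a regularity condition. We show that the threshold is $2\boldeta/(\boldeta-1)$, with no regularity condition. Under their condition we give a necessary and sufficient integral test, which also decides the critical dimension. In particular, the range of four-dimensional quadratic super Brownian motion has no exact packing measure. For regularly varying $\psi$ above the threshold we compute the multiplicative constant, which does not depend on $d$. We also find the packing dimension of the range for every $d$, and this disproves a conjecture of Duhalde and Duquesne.
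\end{abstract}

\section{Introduction.}

This paper determines when the occupation measure of a super Brownian motion with branching mechanism $\psi$ (a \emph{$\psi$-SBM}) is a packing measure restricted to the total range. It strengthens the main theorem of Duhalde and Duquesne \cite{DD}.

We begin with earlier results. For quadratic branching, the exact Hausdorff measure of the range was found by Dawson, Iscoe and Perkins \cite{DIP} for $d\ge5$, and by Le Gall \cite{LG99} for $d=4$. Duquesne \cite{Duq09} proved that $r^4(\log\log 1/r)^{-3}$ is an exact packing gauge for $d\ge 5$. In contrast, there is no exact packing measure for the support at a fixed time when $d\geq 3$ (Le Gall, Perkins and Taylor \cite{LGPT}), nor for the planar Brownian curve (Le Gall and Taylor \cite{LGT}). For other mechanisms, the Hausdorff dimension of the range is due to Delmas \cite{Del} and to Duquesne and Le Gall \cite{DuLG05}, and the packing measure of the underlying L\'evy tree to Duquesne \cite{Duq12}. To our knowledge, \cite{DD} contains the most general results on the packing measure and dimension of the range. They are recalled below.

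\medskip

Throughout, the branching mechanism is
\[
\psi(v)=\alpha v+\beta_0v^2+\int_{(0,\infty)}(e^{-vr}-1+vr)\,\pi(\dd r),\qquad \alpha,\beta_0\ge0,\quad \int (r\wedge r^2)\,\pi(\dd r)<\infty .
\]
Its lower and upper indices $\bgamma$ and $\boldeta$ are the lower and upper limits of $\log\psi(v)/\log v$ as $v\to\infty$. A third index $\bdelta$ is the supremum of the $c$ such that $\inf_{1\le u\le v}\psi(v)u^c/(\psi(u)v^c)>0$. One has $1\le\bdelta\le\bgamma\le\boldeta\le2$. \emph{We always assume $\bgamma>1$.}

Let $Z$ be a $\psi$-SBM in $\R^d$ started from a finite non-zero measure $Z_0$. Its occupation measure and total range are
\[
\bM=\int_0^\infty Z_t\,\dd t,\qquad \bR=\bigcup_{\eps>0}\overline{\bigcup_{t\ge\eps}\operatorname{supp}Z_t}.
\]
It is shown in \cite{DuLG05} that $\dim_H\bR=d\wedge\frac{2\boldeta}{\boldeta-1}$. Theorem 1.1 of \cite{DD} gives $\dim_p\bR=\frac{2\bgamma}{\bgamma-1}$ when $\bdelta>1$ and $d>\frac{2\bdelta}{\bdelta-1}$. Comment 1.3 there conjectures that $\dim_p\bR=d\wedge\frac{2\bgamma}{\bgamma-1}$ in general. Our first result gives the correct formula.

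\begin{thm}\label{thdim}
If $d\le2$, then $\dim_p\bR=d$ a.s. If $d\ge3$, let $\bgamma_d$ be the lower index of
\[
\psi_d(v)=\sup_{1\le u\le v}\psi(u)\,(v/u)^{d/(d-2)} .
\]
Then a.s.\ $\dim_p\bR=2\bgamma_d/(\bgamma_d-1)$.
\end{thm}

\begin{comm}
The conjecture is false. Take $\alpha=\beta_0=0$ and $\pi=\sum_{n\ge1}v_n^{3/2}\delta_{1/v_n}$, where $v_n=\exp(3^n)$. For $v=v_n^x$ with $x\in[1,3]$, the ratio $\psi(v)/v$ is of order $v_n^{\max(1/2,\,x-3/2)}$. Hence $\bgamma=5/4$ and $\boldeta=3/2$, and the conjectured value is $d\wedge10$. Let $d\ge7$ and $k=2/(d-2)$. Then $\psi_d(v)/v$ is of order $v_n^{\max(1/2+k(x-1),\,x-3/2)}$. This exponent divided by $x$ is smallest at $x=(2-k)/(1-k)$, so $\bgamma_d-1=d/(4d-12)$. Therefore
\[
\dim_p\bR=10-24/d<d\wedge10\qquad\text{for every }d\ge7 .
\]
A similar loss occurs for Brownian images of deterministic sets \cite{TX}, and $\bgamma_d$ plays the role of the dimension profiles of Falconer and Howroyd \cite{FH}.
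\end{comm}

A \emph{gauge} is a continuous increasing function $g$ near $0$ with $g(0+)=0$ and $g(2r)\le Cg(r)$. The associated packing measure is denoted by $\cP_g$. We say that $g$ is \emph{exact} if, for some deterministic $\kappa\in(0,\infty)$,
\begin{equation}\label{exact}
\text{a.s.}\qquad \bM=\kappa\,\cP_g(\,\cdot\,\cap\bR).
\end{equation}
Put $\varphi=\psi'\circ\psi^{-1}$. The main theorem of \cite{DD} states that, if $\bdelta>1$ and $d>\frac{2\bgamma}{\bgamma-1}$, then
\[
g_0(r)=\frac{\log\log 1/r}{\varphi^{-1}\big((r^{-1}\log\log1/r)^2\big)}
\]
is exact. The condition $\bdelta>1$ is equivalent to the doubling property of $g_0$. To remove it, we fix $b>\frac{2\bgamma}{\bgamma-1}$ and set
\begin{equation}\label{defg}
\Lambda(r)=\sup_{K\ge1}K^{-b}\varphi^{-1}(K^2r^{-2}),\qquad g(r)=\frac{L(r)}{\Lambda(r/L(r))},
\end{equation}
where the function $L$ is to be specified. The next two theorems are our main results.

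\begin{thm}\label{thmain}
\begin{itemize}
\item[(i)] Let $d>\frac{2\boldeta}{\boldeta-1}$ and $L(r)=\log\log1/r$. For all large enough $b$, the gauge $g$ in \eqref{defg} is exact. If $\bdelta>1$, then $g_0$ is exact as well.
\item[(ii)] Let $d<\frac{2\boldeta}{\boldeta-1}$. Then $\bM$ is a.s.\ absolutely continuous, and no gauge is exact.
\end{itemize}
\end{thm}

For $d\ge3$, put $\theta_r=\psi'^{-1}(r^{-2})$ and, for $v\geq 1$,
\[
F(v)=\frac{\psi(v)}{v^{d/(d-2)}},\qquad A(v)=1+\int_1^vF(u)\frac{\dd u}u,\qquad S(v)=\int_1^v\Big(\frac{F(u)}{A(u)}\Big)^{d/2}\frac{\dd u}u .
\]

\begin{thm}\label{thtest}
Let $\bdelta>1$ and $d\ge3$. An exact gauge exists if and only if $S(\infty)=\infty$. More precisely:
\begin{itemize}
\item[(i)] If $S(\infty)=\infty$, then $L(r)/\varphi^{-1}\big((L(r)/r)^2\big)$ is exact, where $L(r)=\log(e+S(\theta_r))$.
\item[(ii)] If $S(\infty)<\infty$ and $A(\infty)=\infty$, then for every gauge $g$, a.s.\ $\cP_g(\bR)\in\{0,\infty\}$.
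\item[(iii)] If $A(\infty)<\infty$, then $\bM$ is a.s.\ absolutely continuous and no gauge is exact. This part does not require $\bdelta>1$.
\end{itemize}
\end{thm}

In all these results $\kappa$ does not depend on $Z_0$. It is not identified in \cite{Duq09,DD}.

\begin{thm}\label{thconst}
Let $\psi$ be regularly varying at $\infty$ with index $\bgamma$, and let $d>\frac{2\bgamma}{\bgamma-1}$. Then \eqref{exact} holds for $g_0$ with
\[
\kappa=\frac{\bgamma-1}{\bgamma+1}\Big(\frac{(\bgamma+1)^2}{2\bgamma^2}\Big)^{\bgamma/(\bgamma-1)} .
\]
For $\psi(v)=v^2$ and $d\ge5$, this gives $\kappa=27/16$ for the gauge $r^4(\log\log1/r)^{-3}$.
\end{thm}

\begin{comm}
Comment 1.4 of \cite{DD} suggests that $g_0$ is not exact when $d\le\frac{2\bgamma}{\bgamma-1}$. This is not so. Let $\log f(e^x)$ have slopes $1/4$ and $1/2$ on alternate intervals of rapidly increasing lengths, and take $\alpha=\beta_0=0$ and $\pi(\dd r)=r^{-2}f(1/r)\un_{\{r<1\}}\dd r$. Then $\psi(v)/v$ is of order $f(v)$, so $\bdelta=\bgamma=5/4$ and $\boldeta=3/2$. The theorem of \cite{DD} requires $d\ge11$, but $g_0$ is exact as soon as $d\ge7$.
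\end{comm}

\begin{comm}
Both behaviours occur in the critical dimension. For $\psi(v)=v^{d/(d-2)}$ with $d\geq 4$ we have $F/A=1/(1+\log v)$, so Theorem \ref{thtest}(ii) applies. This includes quadratic branching in $\R^4$. Now let $d\ge5$ and $\psi(v)\sim v^{d/(d-2)}\exp((\log v)^a)$ with $0<a<1$. Then an exact gauge exists if and only if $a\ge1-2/d$. At $a=1-2/d$, the function $L$ is asymptotic to $\log\log\log1/r$.
\end{comm}

\begin{comm}
Under our standing assumption $\bgamma>1$, the existence of an exact gauge is left undecided in one case only: $\bdelta=1$, $d=\frac{2\boldeta}{\boldeta-1}$ and $A(\infty)=\infty$, all at once.
\end{comm}

The general scheme of the existence proof comes from \cite{Duq09,DD}: a Palm decomposition, last exit times of the spine, and a count of bad cubes. The main new ingredient is a sharp estimate of the probability that a typical point is cut off from its surroundings at a given scale (Proposition \ref{ode}). The others are a doubling inequality for Laplace transforms of exit masses (Lemma \ref{doub}) and the three-step conditioning argument of Proposition \ref{zeroinf}.

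Section \ref{prelim} collects the tools. Section \ref{estim} contains the estimates. Section \ref{proofs} proves the theorems on packing measures first, and Theorem \ref{thdim} last.

\section{Notations, definitions and preliminary results.}\label{prelim}

Unless stated otherwise, $d\ge3$, $k=2/(d-2)$ and $r_n=2^{-n}$. Radii are taken small, and radial functions are also viewed as functions of the radius. We write $f\lesssim f'$ for $f\le Cf'$, and $f\asymp f'$ for a two-sided bound. Constants depend on $\psi,d,b$ and on the parameters shown as subscripts.

\subsection{Packing measures.}

We follow the convention of \cite{DD}. The pre-measure $\cP^*_g(B)$ is the limit, as $\eps\to0$, of the supremum of $\sum g(\rho_i)$ over families of disjoint closed balls centred in $B$ with radii $\rho_i\le\eps$. Then $\cP_g(B)=\inf\{\sum\cP_g^*(B_n):B\subset\bigcup B_n\}$. This is a Borel regular measure without atoms. For compact $K$, the map $K\mapsto\cP_g(K)$ is universally measurable \cite{MM}.

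\begin{lem}[\cite{TT}; {\cite[Section 5]{Edg}}]\label{dens}
Let $m$ be a finite Borel measure on $\R^d$, $B$ a Borel set and $c\in(0,\infty)$. If the lower density $\liminf_{r\to0}m(B(x,r))/g(r)$ is at least $c$ on $B$, then $m(B)\ge c\cP_g(B)$. If it is at most $c$ on $B$, then $m(B)\le c\cP_g(B)$.
\end{lem}

\subsection{Exponents.}

The functions $\psi'$, $\varphi$ and $\tpsi(v)=\psi(v)/v$ are nonnegative, increasing and concave, and $\tpsi\le\psi'\le2\tpsi$. Consequently
\[
\theta_r/2\le r^2\varphi^{-1}(r^{-2})\le\theta_r,\qquad\theta_{r/2}\ge4\theta_r .
\]
The lower and upper limits of $\log\theta_r/\log(1/r)$ are $\frac2{\boldeta-1}$ and $\frac2{\bgamma-1}$. Hence $\Lambda$ is finite and continuous. Put $\Theta(r)=r^2\Lambda(r)$. For $K\ge1$,
\begin{equation}\label{Lam}
K^2\Lambda(r)\le\Lambda(r/K)\le K^b\Lambda(r),\qquad \theta_{r/K}\le2K^{b-2}\Theta(r).
\end{equation}
Since $F\lesssim A$, both choices of $L$ are non-increasing in $r$ and satisfy $L(r/2)\le L(r)+O(1)$. It follows that $g(r)=r^2/(L\,\Theta(r/L))$ is a gauge and that $g(r)\Theta(r)\le r^2$.

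When $\bdelta>1$ we take $b>\frac{2\bdelta}{\bdelta-1}$. Then
\begin{equation}\label{regular}
\Lambda(r)\asymp\varphi^{-1}(r^{-2}),\qquad\Theta(r)\asymp\theta_r\asymp\theta_{r/2}.
\end{equation}
Finally, we set $\Psi(v)=\psi_d(v)/v=\sup_{1\le u\le v}\tpsi(u)(v/u)^k$. This function is continuous and increasing, and $v^k\lesssim\Psi(v)\lesssim v^{1\vee k}$.

\subsection{The L\'evy snake.}

We refer to \cite[Chapter 4]{DuLG} and \cite[Section 2.4]{DD}. Let $\N_x$ be the excursion measure of the $\psi$-L\'evy snake $W$ from $x$. The endpoint process $\widehat W$ is continuous. We denote its range by $\cR$ and its occupation measure by $\cM$. The SBM can be built from a Poisson measure $(W^j)$ with intensity $\int Z_0(\dd x)\N_x$. Then $\bM=\sum\cM_j$, and $\bR$ differs from $\bigcup\cR_j$ by a countable set.

Let $\xi$ be a Brownian motion started from $x$ under $\P_x$, and let $\tau_r$ be its hitting time of $\oB(0,r)$. For $|x|>r$, let $\mathcal Y_r$ be the total mass of the exit measure of the snake from $\oB(0,r)^c$. Define
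\[
U_{r,v}(x)=\N_x[1-e^{-v\mathcal Y_r}],\qquad u_r(x)=\N_x(\cR\cap\oB(0,r)\ne\emptyset),
\]
and, for all $x$, $w_{r,\lambda}(x)=\N_x[1-e^{-\lambda\cM(B(0,r))}]$. These functions are radial and tend to $0$ at infinity. We use the following standard facts (see also \cite{Dyn}).

\smallskip\noindent
(a) One has $w_{r,\lambda}\le\psi^{-1}(\lambda)$, and $w=w_{r,\lambda}$ satisfies
$w(x)+\E_x\int_0^\infty\psi(w(\xi_t))\dd t=\lambda\E_x\int_0^\infty\un_{\{|\xi_t|<r\}}\dd t$.

\smallskip\noindent
(b) The function $U=U_{r,v}$ solves $\frac12\Delta U=\psi(U)$ outside $\oB(0,r)$, with boundary value $v$. It is concave in $v$, and $U_{r,v}\le u_r$. Differentiating its integral equation gives
\begin{equation}\label{FK}
h_{r,v}(x):=\partial_vU_{r,v}(x)=\E_x\Big[\exp\Big(-\int_0^{\tau_r}\psi'(U(\xi_t))\dd t\Big);\ \tau_r<\infty\Big].
\end{equation}

\noindent
(c) \emph{Special Markov property} \cite[Section 3]{RR}. Given the paths stopped on hitting $\oB(0,r)$, their continuations form a Poisson measure of snakes whose intensity is $\N_y$ integrated against the exit measure. In particular, if $f$ is one of $U_{r,v}$, $u_r$, $w_{r,\lambda}$, then for $r<s\le s'$,
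\begin{equation}\label{flow}
f(s')=U_{s,f(s)}(s')\le f(s)\,(s/s')^{d-2}.
\end{equation}
The exit masses from concentric balls were studied as a branching process by Hesse and Kyprianou \cite{HK}.

\smallskip\noindent
(d) \emph{Keller's bound} (\cite{Ke}; see \cite[Section 3.2]{DD}). Let $I(v)=\int_v^\infty(\int_v^y\psi)^{-1/2}\dd y$. There is $c_d>0$ such that $I(v)\le c_d\rho$ implies $\N_0(\cR\not\subset B(0,\rho))\le v$.

\smallskip
We say that \emph{points are polar} if $u_r(s)\to0$ as $r\to0$, for all $s>0$. By \eqref{flow}, it suffices to check this for $s=1$.

\paragraph{Palm formula.}
Under $\P_0$, let $V$ be a subordinator independent of $\xi$, with Laplace exponent $\psi'-\alpha$. Graft snakes on the \emph{spine} $\xi$ according to a Poisson measure with intensity $\dd V_t\,\N_{\xi_t}$. Let $\cM^*_t$ be the sum of the occupation measures of the snakes grafted before time $t$. Then, by \cite[Section 2.4]{DD},
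\begin{equation}\label{palm}
\N_0\Big[\int\cM(\dd y)\,G\big((\cM(B(y,r)))_{r>0}\big)\Big]=\int_0^\infty\dd t\,e^{-\alpha t}\,\E_0\big[G\big((\cM_t^*(B(0,r)))_{r>0}\big)\big].
\end{equation}

Let $\vartheta(r)$ be the last exit time of $\xi$ from $\oB(0,r)$. We keep only the snakes grafted before $\vartheta(1)$. We work under the probability $\Q$ whose density with respect to $\P_0$ is proportional to $e^{-\alpha\vartheta(1)}$, and we also write $\Q[\cdot]$ for expectations. A snake is said to be \emph{grafted in $(r,r']$} if it is grafted between times $\vartheta(r)$ and $\vartheta(r')$.

The pieces of $|\xi|$ between successive last exit times are independent \cite{Get}, and the density of $\Q$ factorises over them. Hence rotation invariant functionals of the snakes grafted in disjoint intervals are independent under $\Q$. If $G\ge0$ is such a functional and $f(x)=\N_x[1-e^{-G}]$, the sum of $G$ over the snakes grafted in $(r,r']$ satisfies
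\begin{equation}\label{lap}
\Q\big[e^{-\sum G(W^j)}\big]=\frac{\E_0\big[\exp(-\int_{\vartheta(r)}^{\vartheta(r')}\psi'(f(\xi_t))\dd t)\big]}{\E_0[\exp(-\alpha(\vartheta(r')-\vartheta(r)))]}.
\end{equation}
The denominator lies between a positive constant and $1$. Read backwards from $\vartheta(r')$, the process $|\xi|$ is a Bessel process conditioned to reach $0$ \cite[Section VII.4]{RY}. So for $r>0$ and $|x|=r'$ the numerator equals
\[
(r'/r)^{d-2}\,\E_x\Big[\exp\Big(-\int_0^{\tau_r}\psi'(f(\xi_t))\dd t\Big);\ \tau_r<\infty\Big].
\]

We shall use three random variables:
\begin{itemize}
\item $X(r)$, the mass given to $B(0,r)$ by all the snakes grafted in $(0,1]$;
\item $T(r)$, the total mass of the snakes grafted in $(0,r]$;
\item $Y_r$, the sum of the exit masses $\mathcal Y_r$ of the snakes grafted in $(r,1]$.
\end{itemize}
By \eqref{FK} and \eqref{lap},
\begin{equation}\label{H}
H_r(v):=\Q[e^{-vY_r}]=h_{r,v}(1)/h_{r,0}(1)\asymp r^{2-d}h_{r,v}(1).
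\end{equation}
The time $\vartheta(r)$ is at most the corresponding time for three coordinates of $\xi$, whose Laplace transform is $e^{-r\sqrt{2\lambda}}$ \cite{Pit}. Hence $\Q[e^{-\lambda T(r)}]\ge e^{-r\sqrt{2\varphi(\lambda)}}$, which gives
\begin{equation}\label{T}
\Q(T(r)\le x)\ge e^{-r\sqrt{2\varphi(\lambda)}}-e^{-\lambda x},\qquad\Q(T(r)>x)\le3r\sqrt{\varphi(1/x)} .
\end{equation}

The next lemma is a version of \cite[Lemma 4.3]{DD}.

\begin{lem}\label{01}
Assume that points are polar, and let $g$ be a gauge. There is a constant $\kappa(g)\in[0,\infty]$ such that $\liminf_{r\to0}X(r)/g(r)=\kappa(g)$, $\Q$-a.s. Moreover, $\N_0$-a.e., the lower $g$-density of $\cM$ equals $\kappa(g)$ at $\cM$-almost every point.
\end{lem}

\begin{proof}
During a compact time interval $[t,t']\subset(0,\infty)$ the spine stays away from $0$. So only finitely many snakes grafted during this interval meet a small enough ball around $0$. Their ranges are compact and do not contain $0$. Thus the restriction of $\cM_t^*$ to a small enough neighbourhood of $0$ does not depend on $t>0$. Now apply Kolmogorov's zero-one law to the intervals $(r_{n+1},r_n]$, and then use \eqref{palm}.
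\end{proof}

\section{Estimates.}\label{estim}

\subsection{Estimates on hitting probabilities.}

\begin{lem}\label{hit}
\begin{itemize}
\item[(i)] Let $\mathbf e$ be an independent exponential time with parameter $\tpsi(\psi^{-1}(\lambda))$. Then $w_{r,\lambda}(x)\ge\psi^{-1}(\lambda)\,\P_x(|\xi_{\mathbf e}|<r)$.
\item[(ii)] For $a>1$, $\theta_r\lesssim_a u_r(ar)\lesssim_a\Theta(r)$.
\item[(iii)] If $\Psi(v)=r^{-2}$ and $s>0$ is fixed, then $u_r(s)\lesssim_s v\,(r\log v)^{d-2}$ for small $r$.
\item[(iv)] If $d>\frac{2\boldeta}{\boldeta-1}$, points are polar.
\end{itemize}
\end{lem}

\begin{proof}
By (a) and the Feynman--Kac formula,
\[
w(x)=\lambda\,\E_x\int_0^\infty\un_{\{|\xi_t|<r\}}\exp\Big(-\int_0^t\tpsi(w(\xi_{t'}))\dd t'\Big)\dd t .
\]
Since $w\le\psi^{-1}(\lambda)$, (i) follows. Taking $\lambda=\psi(\theta_r)$ and using $u_r\ge w_{r,\lambda}$ gives the lower bound in (ii).

Splitting the integral $I(v)$ at $2v$ shows that $I(v)\lesssim I_1(v):=\int_v^\infty\dd u/(u\sqrt{\psi'(u)})$. So (d) gives
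\begin{equation}\label{KO}
u_r(r+CI_1(v))\le v .
\end{equation}
By \eqref{Lam}, $\psi'(2K^{b-2}\Theta(\rho))\ge K^2\rho^{-2}$ for $K\ge1$. Hence $I_1(2\Theta(\rho))\le b\rho$. Take $\rho=(a-1)r/(Cb)$ to obtain the upper bound in (ii).

Fix $c\in(0,\bgamma-1)$. For $2\le v\le u$ we have $\psi'(u)\gtrsim\psi'(v)\vee u^c$, and also $\psi'(v)\lesssim v$. Splitting at $v^{1/c}$, we get $I_1(v)\lesssim\log v/\sqrt{\tpsi(v)}$. In the setting of (iii), choose $u\in[1,v]$ with $\tpsi(u)(v/u)^k=r^{-2}$. By \eqref{KO}, $u_r(\rho)\le2u$ for some $\rho\lesssim r(v/u)^{1/(d-2)}\log v$. If $\rho\le s$, then \eqref{flow} gives $u_r(s)\lesssim_s u\rho^{d-2}$. If $\rho>s$ the same bound holds, because $u_r(s)\le u_{s/2}(s)<\infty$. This proves (iii).

Finally, $vr^{d-2}\le(v^k/\tpsi(v))^{1/k}$. When $\boldeta-1>k$, this is smaller than a negative power of $v$ along a sequence. So (iv) follows from (iii).
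\end{proof}

\begin{lem}\label{doub}
The function $v\mapsto v^2h_{r,v}(x)$ is non-decreasing. In particular $H_r(Kv)\ge K^{-2}H_r(v)$ for $K\ge1$.
\end{lem}

\begin{proof}
The function $f=1/U_{r,v}$ solves $\Delta f=2|\nabla f|^2/f-2f^2\psi(1/f)$. The map $f\mapsto f^2\psi(1/f)$ is concave. Indeed, its second derivative at $1/u$ is
\[
2\psi(u)-2u\psi'(u)+u^2\psi''(u)=2\int\big(e^{-uy}(1+uy+u^2y^2/2)-1\big)\pi(\dd y)\le0 .
\]
So the right-hand side of the equation is convex in $(f,\nabla f)$. Consequently, if $f$ is a convex combination of $1/U_{r,v_1}$ and $1/U_{r,v_2}$, then $\frac12\Delta(1/f)\le\psi(1/f)$. By the maximum principle, $1/f$ dominates the solution with the same boundary value. This says that $t\mapsto1/U_{r,1/t}(x)$ is concave. Its derivative at $t=1/v$ is $v^2h_{r,v}/U_{r,v}^2$, which is therefore non-decreasing in $v$. Since $U_{r,v}$ increases with $v$, the lemma follows.
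\end{proof}

\subsection{The probability of a cut.}

In this subsection $\bdelta>1$, and all indices are at least some fixed large $n_0$. Let $C_n$ be the event that no snake grafted in $(r_n,1]$ meets $\oB(0,r_{n+1})$. Put $q_n=u_{r_{n+1}}(r_n)$. By \eqref{flow} and \eqref{lap},
\[
p_n:=\Q(C_n)=H_{r_n}(q_n).
\]
Write $\theta_n=\theta_{r_n}$, and set
\[
F_n=F(\theta_n),\qquad A_n=A(\theta_n),\qquad\varrho_n=(F_n/A_n)^{d/2},\qquad G_{i,n}=F_i+\dots+F_n .
\]
By Lemma \ref{hit} and \eqref{regular}, $q_n\asymp\theta_n$ and $4\le\theta_{n+1}/\theta_n\lesssim1$. Hence $A_n\asymp G_{n_0,n}$ and $\sum_{n\le N}\varrho_n\asymp1+S(\theta_N)$.

\begin{prop}\label{ode}
\begin{itemize}
\item[(i)] $u_{r_{n+1}}(1)\asymp A_n^{-1/k}$. In particular, points are polar if $A(\infty)=\infty$.
\item[(ii)] $p_n\gtrsim\varrho_n$, and $\sum_{n\le N}p_n\lesssim\sum_{n\le N}\varrho_n$.
\item[(iii)] For $i<n$, $\Q(C_i\cap C_n)\lesssim p_ip_n(A_n/G_{i,n})^{d/2}$.
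\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: a monotone quantity.} Fix $r<1$ and $v>0$, and write $U=U_{r,v}$, $h=h_{r,v}$. We use the variable $\tau=-(d-2)\log s$, where $s\ge r$ is the radius. A dot denotes $\dd/\dd\tau$. The subscripts ``in'' and ``out'' refer to $s=r$ and $s=1$, so that $\tau_\tout=0$. With $c_0=k^2/2$, the equations read
\[
\ddot U-\dot U=c_0s^2\psi(U),\qquad\ddot h-\dot h=c_0s^2\psi'(U)h .
\]
Set
\[
m=s^2\tpsi(U),\quad\sigma=\dot U/U,\quad y=e^{-\tau}\dot U,\quad\mu=\dot y/y,\quad z=y^{-k},\quad\omega=h/\dot U,\quad\nu=\dot\omega/\omega .
\]
By \eqref{flow}, $\sigma\ge1$. Since $s^2=e^{-k\tau}$, a direct computation gives
\begin{equation}\label{sys}
\dot\sigma=\sigma-\sigma^2+c_0m,\quad\ \mu=\frac{c_0m}\sigma,\quad\ z=\frac1{s^2(\sigma U)^k},\quad\ \dot z=-k\mu z=-\frac{kc_0F(U)}{\sigma^{1+k}} .
\end{equation}
Differentiating the equation for $U$, we see that $\dot U$ solves the equation for $h$ with the additional term $-kc_0s^2\psi(U)$ on the right. Therefore $\ddot\omega+(1+2\mu)\dot\omega=k\mu\omega$, that is,
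\begin{equation}\label{ric}
\dot\nu=k\mu-\nu^2-(1+2\mu)\nu .
\end{equation}
In particular, $\dot U$ is a positive supersolution of the linearised equation. By \eqref{FK}, this gives $h(s')/h(s)\le\dot U(s')/\dot U(s)$ for $s'>s$, so $\nu\ge0$. If $\nu>k/2$ at some point, then $\dot\nu\le-\nu^2$ for all smaller $\tau$, and $\nu$ blows up at a finite radius. This is impossible, so $0\le\nu\le k/2$.

Now put $E=z\omega e^\nu$. By \eqref{sys} and \eqref{ric},
\begin{equation}\label{E}
\dot E/E=-\nu(\nu+2\mu)\le0 .
\end{equation}
We have $h=\omega ye^\tau$, $h_\tin=1$ and $\omega y=Ee^{-\nu}z^{-d/2}$. Hence \eqref{H} becomes
\begin{equation}\label{key}
H_r(v)\asymp\Big(\frac{z_\tin}{z_\tout}\Big)^{d/2}\frac{E_\tout}{E_\tin}\ \ge\ \Big(\frac{z_\tin}{z_\tout}\Big)^{d/2}.
\end{equation}

\emph{Step 2: lower bounds.} Let $r=r_n$ and $v\in[q_n,2q_n]$. By concavity in $v$, $U(s)\le2u_{r/2}(s)\le2u_{s/2}(s)$. So Lemma \ref{hit}(ii) gives $m\lesssim1$ for $s\in[r,2]$. Then $\sigma\lesssim1$ for $s\in[r,1]$, since otherwise the first equation in \eqref{sys} would make $\sigma$ blow up before $s=2$.

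Thus, on $[r,1]$, we have $\mu\asymp m$, $z\asymp s^{-2}U^{-k}$ and $\mu z\asymp F(U)$. Also $z_\tin\asymp F(v)\asymp F_n$. Integrating $\dot z$ yields
\begin{equation}\label{z}
z\asymp F_n+\int_U^vF(u)\frac{\dd u}u\qquad(r\le s\le1).
\end{equation}
Since $U(1)\lesssim1$, we have $z_\tout\gtrsim1$, and then \eqref{z} gives $z_\tout\gtrsim A_n$. On $\{U\ge1\}$, \eqref{z} gives $z\lesssim A_n$. On $\{U\le1\}$ we have $\mu\lesssim s^2$, so $z$ varies there by a bounded factor. Therefore $z_\tout\asymp A_n$. Taking $v=q_n$ proves (i), and \eqref{key} gives $p_n\gtrsim\varrho_n$.

Keep $v=q_n$, let $i<n$, and put $v'=U(r_i)\le q_i$. At radius $r_i$ we have $z\gtrsim r_i^{-2}q_i^{-k}\asymp F_i$. Together with \eqref{z}, this gives $z\gtrsim G_{i,n}$ at that radius. Now apply \eqref{key} to $U_{r_i,v'}$, which is a restriction of $U$. We obtain $H_{r_i}(v')\gtrsim(G_{i,n}/A_n)^{d/2}$.

Let $C'$ be the event that no snake grafted in $(r_n,r_i]$ meets $\oB(0,r_{n+1})$. By independence, $p_n=H_{r_i}(v')\Q(C')$ and $\Q(C_i\cap C_n)=p_i\Q(C')$. This proves (iii).

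\emph{Step 3: the upper bound in (ii).} Again let $r=r_n$ and $v\in[q_n,2q_n]$. By \eqref{ric}, $\dot\nu+\nu\le k\mu$. Multiplying by $\nu$ and integrating, we get $\int\nu^2\lesssim1+\int\mu^2$ over any subinterval of $[0,\tau_\tin]$.

Put $\mu_*=\mu\un_{\{U>1,\,F(U)>F(v)\}}$. The integral of $\mu^2$ over $\{U\le1\}$ is bounded, because $\mu\lesssim s^2$ there. So is the integral over $\{F(U)\le F(v)\}$, because $\mu^2\lesssim F(v)\mu/z$ there and $\int\mu/z\,\dd\tau\le1/(kz_\tin)$. By \eqref{E}, $\log E$ therefore varies by $O(1)$ on any interval on which $\int\mu_*^2\le1$.

If $\int_0^{\tau_\tin}\mu_*^2\le1$, it follows that $E_\tout\lesssim E_\tin$. Otherwise $E\gtrsim E_\tout$ on the interval $[0,\tau_1]$ defined by $\int_0^{\tau_1}\mu_*^2=1$. In both cases,
\[
E_\tout\lesssim E_\tin+\int_0^{\tau_\tin}\mu_*^2E\,\dd\tau .
\]
Now $E\asymp zh/U$, $E_\tin\asymp z_\tin/v$ and $\mu^2z\asymp mF(U)$. On $\{\mu_*>0\}$ we also have $z_\tin\lesssim F(U)$ and $z_\tout\gtrsim A(U)$. Inserting these bounds in \eqref{key}, and using Lemma \ref{doub}, we find
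\[
p_n\le4H_{r_n}(v)\lesssim\varrho_n+\int_{r_n}^1\frac{\dd s}s\,\un_{\{U>1\}}\Big(\frac{F(U)}{A(U)}\Big)^{d/2}s^2\tpsi(U)\,\frac{v\,\partial_vU}U .
\]
Integrate this against $\dd v/v$ over $[q_n,2q_n]$, and for fixed $s$ change variables to $u=U_{r_n,v}(s)$.

The ranges of $u$ obtained for different $n$ do not overlap. Indeed, if $j>n$, then $U_{r_j,v'}(r_n)\le u_{r_{n+1}}(r_n)=q_n$ for every $v'$, so $U_{r_j,v'}\le U_{r_n,q_n}$ on $[r_n,1]$. For $n\le N$, these ranges are contained in $\{u\le C\theta_N,\ s^2\tpsi(u)\le C\}$. Summing over $n\le N$ and integrating first in $s$, we get
\[
\sum_{n\le N}p_n\lesssim\sum_{n\le N}\varrho_n+S(C\theta_N)\lesssim\sum_{n\le N}\varrho_n .\qedhere
\]
\end{proof}

\subsection{Small masses along the spine.}

\begin{lem}\label{mass}
Fix $t>0$.
\begin{itemize}
\item[(i)] Let $r=\Psi(v)^{-1/2}/\log v$. Then $vr^{-2}\cM_t^*(B(0,r))\to0$ in $\P_0$-probability as $v\to\infty$.
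\item[(ii)] If $A(\infty)<\infty$, the variables $r^{-d}\cM_t^*(B(0,r))$, $r>0$, are tight.
\end{itemize}
\end{lem}

\begin{proof}
By Jensen's inequality,
\begin{equation}\label{jensen}
-\log\E_0\big[e^{-\lambda\cM_t^*(B(0,r))}\big]\le\E_0\int_0^t\big(\psi'(w_{r,\lambda}(\xi_{t'}))-\alpha\big)\dd t' .
\end{equation}
By (a), $w_{r,\lambda}(s)\lesssim\lambda r^2(1\wedge(r/s)^{d-2})$.

For (i), take $\lambda=vr^{-2}$ and put $f(s)=v(1\wedge(r/s)^{d-2})$. Since $vr^{d-2}\to0$, $f$ tends to $0$ pointwise. The contribution of $\{f\le1\}$ to \eqref{jensen} thus tends to $0$ by bounded convergence. On $\{f>1\}$ we have $s\le1$ and $\psi'(w_{r,\lambda})\lesssim\tpsi(f)\le\Psi(v)(1\wedge(r/s)^2)$. By the Green function bound, this region contributes at most
\[
C\Psi(v)\int_0^1s\,(1\wedge(r/s)^2)\,\dd s\lesssim\frac{\log1/r}{(\log v)^2}\longrightarrow0 .
\]

For (ii), take $\lambda=\eps r^{-d}$, so that $w_{r,\lambda}(s)\le C\eps s^{2-d}$. The condition $A(\infty)<\infty$ means that $\int_0^1s\psi'(s^{2-d})\dd s<\infty$. By dominated convergence, the right-hand side of \eqref{jensen} tends to $0$ with $\eps$, uniformly in $r$.
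\end{proof}

Fix $a\in(1,2]$, and let $C(r)$ be the event that no snake grafted in $(ar,1]$ meets $\oB(0,r)$. On $C(r)$ we have $X(r)\le T(ar)$. For $a=2$, $C(r_{n+1})=C_n$.

\begin{lem}\label{trials}
Let $c\in(0,1)$ and let $x(\cdot)$ be a positive function. Consider a sequence of pairs $(J,N)$, where $J$ is a finite set of radii whose mutual ratios are at least $2$, $\max J\to0$ and $N\to\infty$. Assume that:
\begin{itemize}
\item[(1)] with $\Q$-probability at least $c$, $C(r)$ occurs for at least $cN$ radii $r\in J$;
\item[(2)] for all $r\in J$, $\Q(T(ar)\le x(r))\ge N^{c-1}$ and $r^2\varphi(1/x(r))\le N$.
\end{itemize}
Then, with positive probability, $\liminf X(r)/x(r)\le1$ as $r\to0$ in the union of the sets $J$.
\end{lem}

\begin{proof}
Examine the radii of $J$ in decreasing order. When $C(r)$ occurs, make a trial. It is a success if the snakes grafted in $(r/N,ar]$ have total mass at most $x(r)$. After a failure, resume with the radii $r'$ such that $ar'\le r/N$.

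By independence and (2), each trial succeeds with conditional probability at least $N^{c-1}$. Each trial uses up $O(\log N)$ radii. So on the event in (1), either there is a success, or at least $c'N/\log N$ trials fail in a row. The latter has probability $o(1)$.

After the first success, at radius $r$ say, the snakes grafted in $(0,r/N]$ have not been examined. By \eqref{T}, (2) and the concavity of $\varphi$, their mass exceeds $N^{-1/2}x(r)$ with probability at most $3N^{-1/4}$. Hence, with probability at least $c-o(1)$, some $r\in J$ satisfies $X(r)\le(1+N^{-1/2})x(r)$. The reverse Fatou lemma concludes the proof.
\end{proof}

\subsection{Estimates for bad points.}

We consider the gauge $g$ of \eqref{defg} in two cases.
\begin{itemize}
\item[(A)] $d>\frac{2\boldeta}{\boldeta-1}$ and $L(r)=\log\log1/r$. We then put $\bar p_n=1$.
\item[(B)] $\bdelta>1$, $S(\infty)=\infty$ and $L(r)=\log(e+S(\theta_r))$. We then put $\bar p_n=p_{n-2}$.
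\end{itemize}
In both cases
\begin{equation}\label{sum}
\sum_n\bar p_n\,e^{-2L(r_n)}<\infty .
\end{equation}
In case (B) this holds because $e^{L(r_n)}\asymp\sum_{j\le n}p_j$, by Proposition \ref{ode}(ii). Points are polar in both cases. In case (A) this is Lemma \ref{hit}(iv). In case (B), $F\lesssim A$ gives $S\lesssim\log A$, so $A(\infty)=\infty$ and Proposition \ref{ode}(i) applies.

\begin{lem}\label{bad}
There is $c_1>0$ such that, for $s>0$, $|x|\ge s$ and $r=r_n$ small enough,
\[
\N_x\big(\cR\cap\oB(0,r)\ne\emptyset,\ \cM(B(0,4r))\le c_1g(r)\big)\lesssim_s r^{d-2}\,\Theta(r)\,\bar p_n\,e^{-2L(r)} .
\]
\end{lem}

\begin{proof}
Let $K\ge1$ be a constant to be chosen. Put $\lambda=\Lambda(r/(KL))$ and $w=w_{4r,\lambda}$. Then $\varphi(\lambda)\ge(KL/r)^2$, and $\lambda g(r)\le K^bL$ by \eqref{Lam}. With $c_1=K^{-b}$, the quantity to be bounded is at most $e^LD(x)$, where
\[
D(x)=\N_x\big[\un_{\{\cR\cap\oB(0,r)\ne\emptyset\}}e^{-\lambda\cM(B(0,4r))}\big].
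\]
We have $w+D=\N_x[1-\un_{\{\cR\cap\oB(0,r)=\emptyset\}}e^{-\lambda\cM(B(0,4r))}]$. So $w$ and $w+D$ are both bounded solutions of $\frac12\Delta f=\psi(f)-\lambda\un_{B(0,4r)}$ outside $\oB(0,2r)$, and both vanish at infinity. Subtract the two equations and use $\psi(w+D)-\psi(w)\ge\psi'(w)D$. Since $D\le u_r$, we get
\[
D(x)\le u_r(2r)\,\E_x\Big[\exp\Big(-\int_0^{\tau_{2r}}\psi'(w(\xi_t))\dd t\Big);\ \tau_{2r}<\infty\Big].
\]
Here $u_r(2r)\lesssim\Theta(r)$. We split the path at time $\tau_{4r}$.

By Lemma \ref{hit}(i), $w\gtrsim\psi^{-1}(\lambda)$ on $\oB(0,4r)$, so $\psi'(w)\gtrsim\varphi(\lambda)$ there. Between $\tau_{3r}$ and $\tau_{2r}$, the path must leave the ball of radius $r$ around $\xi_{\tau_{3r}}$, and this ball lies in $\oB(0,4r)$. The exit time $\chi(r)$ of a ball of radius $r$, starting from its centre, satisfies $\E_0[e^{-t\chi(r)}]\le2d\,e^{-r\sqrt{2t/d}}$. So the part after $\tau_{4r}$ contributes at most $2d\,e^{-cKL}$, where $c$ does not depend on $K$. We choose $K$ with $cK\ge3$.

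The part before $\tau_{4r}$ contributes $h_{4r,w(4r)}(x)\le(4r/s)^{d-2}$. This settles case (A).

In case (B), $w(4r)\gtrsim\theta_r\gtrsim q_{n-2}$. So by Lemma \ref{doub} this part is $\lesssim h_{4r,q_{n-2}}(x)$. Outside $B(0,s)$, the potential in \eqref{FK} is bounded by $\psi'(u_{s/2}(s))$. The strong Markov property then gives $h_{4r,q_{n-2}}(x)\lesssim_sh_{4r,q_{n-2}}(1)$. By \eqref{H}, the latter is of order $r^{d-2}p_{n-2}$.
\end{proof}

\begin{lem}\label{abscont}
In cases (A) and (B), $\N_0$-a.e., $\cP_g(\,\cdot\,\cap\cR)\lesssim\cM$.
\end{lem}

\begin{proof}
Fix $K>1$. For large $n$, choose $O_K(r_n^{-d})$ points $y$ with $|y|\ge1/(2K)$ such that the balls $\oB(y,r_n)$ cover the shell $\mathcal S=\{1/K\le|x|\le K\}$. Call such a point \emph{bad} if $\cR$ meets $\oB(y,r_n)$ and $\cM(B(y,4r_n))\le c_1g(r_n)$. Let $B_n$ be the number of bad points. Lemma \ref{bad}, \eqref{sum} and $g(r)\Theta(r)\le r^2$ show that $\sum_ng(r_n)B_n<\infty$, $\N_0$-a.e.

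Let $\Gamma\subset\cR\cap\mathcal S$ be compact, and consider disjoint closed balls with centres $x_i\in\Gamma$ and radii $\rho_i\le\eps$. Attach to each ball the index $n$ with $5r_n\le\rho_i<10r_n$, and one of the chosen points $y$ within distance $r_n$ of $x_i$. Then $B(y,4r_n)\subset B(x_i,\rho_i)$, so distinct balls receive distinct pairs $(n,y)$. Either $y$ is bad, or $g(\rho_i)\lesssim\cM(B(x_i,\rho_i))$. Therefore
\[
\sum_ig(\rho_i)\lesssim\cM(\{x:\operatorname{dist}(x,\Gamma)\le\eps\})+\sum_{n:\,r_n\le\eps}g(r_n)B_n .
\]
Letting $\eps\to0$ gives $\cP_g(\Gamma)\lesssim\cM(\Gamma)$, with a constant that does not depend on $K$. By exhaustion, $\cP_g(O\cap\cR)\lesssim\cM(O)$ for every open set $O$. The outer regularity of $\cM$ extends this to Borel sets.
\end{proof}

\section{Proof of the results.}\label{proofs}

\subsection{Proof of Theorems \ref{thmain}(i) and \ref{thtest}(i).}\label{exist}

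We first show that it is enough to prove $\kappa(g)<\infty$.

If $\kappa(g)$ were $0$, Lemmas \ref{dens} and \ref{abscont} would give $\cM=0$. So $\kappa(g)>0$. Suppose it is finite. On the set where the lower density equals $\kappa(g)$, Lemma \ref{dens} gives $\cM=\kappa(g)\cP_g$. The rest of $\cR$ is $\cM$-null, hence $\cP_g$-null by Lemma \ref{abscont}. Thus $\cM=\kappa(g)\cP_g(\,\cdot\,\cap\cR)$, $\N_x$-a.e.

In the Poisson representation of $Z$, polarity and Fubini's theorem give $\cM_i(\cR_j)=0$ for $i\ne j$. Hence $\cP_g(\cR_i\cap\cR_j)=0$, and summing over the snakes yields \eqref{exact} with $\kappa=\kappa(g)$. This last step follows \cite{LG99,DD}.

The same argument applies to any gauge comparable to $g$. By \eqref{regular}, this covers $g_0$ when $\bdelta>1$, and the gauge of Theorem \ref{thtest}(i).

\smallskip
To prove $\kappa(g)<\infty$, we apply Lemma \ref{trials} with $a=2$ and
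\[
x(r)=L/\lambda,\qquad\lambda=\varphi^{-1}\big((L/(12r))^2\big).
\]
By \eqref{T}, $\Q(T(2r)\le x(r))\ge e^{-L/4}-e^{-L}\ge e^{-L/2}$ for small $r$. Also $r^2\varphi(1/x(r))\le L^2$. So condition (2) holds, for any $c\le1/2$, as soon as $L\le\log N$ on $J$. It remains to find pairs $(J,N)$ that satisfy this inequality and condition (1), and such that $x\lesssim g$ on $J$.

\paragraph{Case (B).}
Here $x\lesssim g$ at all radii. Take $J=\{r_{n+1}:n_1\le n\le n_2\}$ and $N=e+S(\theta_{n_2+1})$. Given $n_1$, we choose $n_2$ so large that $\Sigma:=\sum_{n=n_1}^{n_2}\varrho_n\asymp N$. Put
\[
\Xi=\sum_{n=n_1}^{n_2}\frac{\varrho_n}{p_n}\un_{C_n}.
\]
Then $\Q[\Xi]=\Sigma$, and the weights $\varrho_n/p_n$ are bounded. By Proposition \ref{ode}(iii) and $A_n\lesssim A_i+G_{i,n}$,
\[
\Q[\Xi^2]\lesssim\Sigma+\Sigma^2+\sum_{n_1\le i<n\le n_2}\Big(\frac{F_iF_n}{A_nG_{i,n}}\Big)^{d/2}.
\]
For any positive numbers $a_0,a_1,\dots$ we have
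\[
\sum_{j\ge1:\,a_j\le a_0}\Big(\frac{a_j}{a_0+\dots+a_j}\Big)^{d/2}\le a_0^{d/2-1}\int_{a_0}^\infty t^{-d/2}\dd t=k .
\]
So for fixed $n$, the terms with $F_i\le F_n$ sum to at most $k\varrho_n$. Since $A_n\ge A_i$, for fixed $i$ the terms with $F_n<F_i$ sum to at most $k\varrho_i$. Hence $\Q[\Xi^2]\lesssim\Sigma^2$, and the Paley--Zygmund inequality gives condition (1).

\paragraph{Case (A).}
Note that $d\ge5$. We select scales at which $\psi$ behaves well, in the spirit of \cite{FP} and \cite[Lemma 3.6]{DD}. Fix $d'\in(\frac2{\boldeta-1},d-2)$ and a small $s_0>0$. Call $r<s_0$
\begin{itemize}
\item a \emph{record} if $\theta_rr^{d'}\le\theta_ss^{d'}$ for all $s\in[r,s_0]$;
\item a \emph{contact} if $\Lambda(r)=\varphi^{-1}(r^{-2})$.
\end{itemize}
We measure sets of radii by Lebesgue measure in the variable $t=\log1/r$.

The function $f(t)=\log\theta_{e^{-t}}-d't$ decreases at rate at most $d'$, and $\liminf f(t)/t<0$. Its running minimum decreases only at records. So there is $c_2>0$, independent of $b$, such that the records with $t\le N$ have measure at least $c_2N$ along a sequence $N\to\infty$.

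Fix $b_0>\frac{2\bgamma}{\bgamma-1}$. For $b\ge b_0$, the function $\log\Lambda(e^{-t})$ is non-decreasing and at most $b_0t$ for large $t$. It has slope $b$ on the open set of non-contacts. Hence the non-contacts with $t\le2N$ have measure at most $2b_0N/b+O(1)$. In the variable $t$, the map $r\mapsto12r/L(r)$ has derivative at least $1$.

Take $b\ge8b_0/c_2$. Consider the radii $r$ with $\sqrt N\le t\le N$ such that $r$ is a record and both $r$ and $12r/L(r)$ are contacts. They have measure at least $c_2N/2-o(N)$. So we can choose a set $J$ of such radii with mutual ratios at least $2$ and $\#J\asymp N$. On $J$ we have $L\le\log N$, and by \eqref{Lam},
\[
x(r)=L/\Lambda(12r/L)\le12^bg(r).
\]

Let $r\in J$ and $s\ge ar$. As $r$ is a contact, Lemma \ref{hit}(ii) and \eqref{flow} give
\[
u_r(s)\lesssim_a\theta_r(r/s)^{d-2}=\theta_r(r/s')^{d'},\qquad\text{where } s'=r(s/r)^{(d-2)/d'} .
\]
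As $r$ is a record, the right-hand side is at most $\theta_{s'\wedge s_0}$. Thus $\psi'(u_r(s))\lesssim_a1+(s')^{-2}$. The mean occupation density of $|\xi|$ before $\vartheta(1)$ is a constant times $s(1\wedge s^{2-d})$. So \eqref{lap} and Jensen's inequality give
\begin{equation}\label{cutA}
-\log\Q(C(r))\lesssim_a\int_{r}^\infty s\,(1\wedge s^{2-d})\big(1+(s')^{-2}\big)\dd s\lesssim1,
\end{equation}
because $d\ge5$ and $d'<d-2$. The number of $r\in J$ for which $C(r)$ occurs is at most $\#J$, and its mean is at least a constant times $\#J$. Condition (1) follows. \qed

\subsection{Proof of Theorems \ref{thmain}(ii) and \ref{thtest}(ii), (iii).}

Suppose first that $A(\infty)<\infty$. By Lemma \ref{mass}(ii) and Fatou's lemma, $\liminf_{r\to0}r^{-d}\cM^*_t(B(0,r))$ is a.s.\ finite. By \eqref{palm} and Lemma \ref{dens}, $\cM$ is absolutely continuous. Hence so is $\bM$. This applies whenever $3\le d<\frac{2\boldeta}{\boldeta-1}$, and in particular always when $d=3$. For $d\le2$, absolute continuity follows by projection from $\R^3$.

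In these cases $\bR$ has positive Lebesgue measure. Let $g$ be a gauge, and apply Lemma \ref{dens} to Lebesgue measure on bounded sets. If $\liminf r^d/g(r)=0$, then $\cP_g(\bR)=\infty$, so $g$ is not exact. Otherwise $\cP_g$ is at most a constant times Lebesgue measure. Then \eqref{exact} would make $\bM(B)$ a bounded random variable for every ball $B$. This is impossible, since $\bM(B)$ is a Poisson sum, which is non-trivial for some $B$. This proves Theorems \ref{thmain}(ii) and \ref{thtest}(iii).

\smallskip
For the rest of this subsection, we assume $\bdelta>1$, $A(\infty)=\infty$ and $S(\infty)<\infty$. Then $d\ge4$. By Proposition \ref{ode}, points are polar and $\sum p_n<\infty$.

\begin{prop}\label{zeroinf}
For every gauge $g$, $\kappa(g)\in\{0,\infty\}$.
\end{prop}

\begin{proof}
Write $Y_n=Y_{r_n}$. By Lemma \ref{doub}, $\sum_n\Q[e^{-c\theta_nY_n}]<\infty$ for every $c>0$. Hence $\theta_nY_n\to\infty$ a.s.

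Take $\lambda=\psi(\theta_n)\le\theta_nr_n^{-2}$. By the special Markov property and Lemma \ref{hit}(i), there is $c>0$ such that $\Q[e^{-\lambda X(r_n)}\mid Y_n]\le e^{-2c\theta_nY_n}$. Hence
\[
\Q\big(X(r_n)\le cr_n^2Y_n\big)\le\Q[e^{-c\theta_nY_n}] .
\]
So a.s.\ $X(r_n)>cr_n^2Y_n$ for all large $n$.

Suppose that $\kappa(g)<\infty$, and put $\ell_n=g(r_n)/r_n^2$. Since $g$ is doubling, there is a constant $K$ such that a.s.\ $Y_n\le K\ell_n$ for infinitely many $n$. Along these indices, $\theta_n\ell_n\to\infty$. Fix $\eps>0$ and $n_1$. We can therefore find a finite set $I$ of indices $n\ge n_1$, all satisfying $q_n\ell_n>1$ and $\theta_n\ell_n\ge6/\eps$, such that
\[
\Q(\exists n\in I:Y_n\le K\ell_n)\ge1/2 .
\]

For $n\in I$, let $\rho_n$ be the largest dyadic radius below $r_n$ such that $v_n:=u_{\rho_n}(r_n)\le1/\ell_n$. It exists by polarity, and $4\rho_n\le r_n$ because $q_n\ell_n>1$. By Lemma \ref{hit}(ii), $u_{\rho_n}(4\rho_n)\asymp u_{2\rho_n}(4\rho_n)$. By \eqref{flow} and concavity in $v$, it follows that $v_n\gtrsim u_{2\rho_n}(r_n)>1/\ell_n$. Let $E_n$ be the event that no snake grafted in $(r_n,1]$ meets $\oB(0,\rho_n)$.

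\emph{First step: conditioning from the outside.} By the special Markov property, $\Q(E_n\mid Y_j,\,j\le n)=e^{-v_nY_n}$. Stopping at the first $n\in I$ with $Y_n\le K\ell_n$, we get $\Q(\bigcup_{n\in I}E_n)\ge e^{-K}/2$.

\emph{Second step: conditioning from the inside.} Let $N_n$ be the number of snakes grafted in $(r_n,1]$ that meet $\oB(0,\rho_n)$, so that $E_n=\{N_n=0\}$. Consider the contribution to the vector $(Y_n,N_n)_{n\in I}$ of the snakes grafted in $(s,1]$. As $s$ decreases, this is a non-decreasing process with independent increments and no fixed discontinuity. By the L\'evy--It\^o decomposition, it is a deterministic term plus a sum of Poisson jumps. The deterministic term vanishes for the integer-valued coordinates.

Order $I$ so that $\rho_n$ is non-decreasing, and fix $n\in I$. Consider a jump that contributes to $Y_n$ but not to $N_n$. It consists of snakes grafted in $(r_n,1]$, none of which meets $\oB(0,\rho_n)$. So it contributes to no $N_i$ with $i$ preceding $n$. Therefore, conditionally on $E_n$, the variable $Y_n$ is independent of the events $E_i$ with $i$ preceding $n$.

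By Lemma \ref{doub}, its conditional Laplace transform satisfies
\[
\Q[e^{-\lambda Y_n}\mid E_n]=\frac{H_{r_n}(v_n+\lambda)}{H_{r_n}(v_n)}\ge(1+C\lambda\ell_n)^{-2}.
\]
Taking $\lambda=t/\ell_n$, we get
\[
\Q(Y_n\le\eps\ell_n\mid E_n)\ge\sup_{t>0}\big((1+Ct)^{-2}-e^{-\eps t}\big)=:c(\eps)>0 .
\]
Now decompose according to the first $n$, in this order, for which $E_n$ occurs. We obtain
\[
\Q(\exists n\in I:Y_n\le\eps\ell_n)\ge c(\eps)e^{-K}/2 .
\]

\emph{Third step: conditioning from the outside again.} Stop at the smallest $n\in I$ with $Y_n\le\eps\ell_n$. Given $(Y_j)_{j\le n}$, the snakes grafted in $(r_n,1]$ give $B(0,r_n)$ a mean mass of at most $Cr_n^2Y_n$. So this mass is at most $2C\eps g(r_n)$ with probability at least $1/2$. Independently, by \eqref{T},
\[
T(r_n)\le3/\psi(\theta_n)\le6r_n^2/\theta_n\le\eps g(r_n)
\]
with probability at least $e^{-\sqrt2}-e^{-3}>1/6$.

Thus the probability that $X(r_n)\le(2C+1)\eps g(r_n)$ for some $n\ge n_1$ has a positive lower bound that does not depend on $n_1$. By Lemma \ref{01}, $\kappa(g)\le(2C+1)\eps$. As $\eps$ is arbitrary, $\kappa(g)=0$.
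\end{proof}

If $\kappa(g)=0$, Lemma \ref{dens} gives $\cP_g(\cR)=\infty$, $\N_0$-a.e. If $\kappa(g)=\infty$, the set of points of infinite lower density carries $\cM$ and is $\cP_g$-null. The next lemma then shows that $\cP_g(\cR)=0$ whenever $\cP_g(\cR)$ is finite. By the Poisson representation, this proves Theorem \ref{thtest}(ii). The lemma adapts a classical argument for ranges of subordinators (see \cite{TW}).

\begin{lem}
If $\kappa(g)>0$, there is a constant $c<\infty$ such that $\cP_g(\,\cdot\,\cap\cR)\le c\,\cM$, $\N_0$-a.e.\ on $\{\cP_g(\cR)<\infty\}$.
\end{lem}

\begin{proof}
Since $d\ge4$, we have $\Psi(v)\lesssim v$. So Lemma \ref{mass}(i) shows that $r^{-3}X(r)\to0$ in probability. As $\kappa(g)>0$, this forces $g(r)\lesssim r^3$. In particular, Brownian curves are $\cP_g$-null.

Consider the snake indexed by $[0,\infty)$ obtained by concatenating a Poisson process of excursions with intensity $\N_0$. Put $P_{s,t}=\cP_g(\widehat W([s,t]))$, and fix $s$. By \cite[Theorem 4.1.2 and Lemma 4.2.4]{DuLG}, the snake after time $s$ consists of excursions issued from points of the Brownian path $W_s$. Given the past, these excursions are Poissonian. Once translated to the origin, they concatenate to an independent copy of the whole snake. The set $\widehat W([s,t])$ is the union of a subset of the curve $W_s$ and of the pieces of these excursions traced out by time $t$.

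By polarity and Fubini's theorem, the range of one such excursion is null for any finite atomless measure determined by the past and by the other excursions. We apply this to the restriction of $\cP_g$ to $\widehat W([0,s])$, and to the range of another excursion stopped at a rational time, whenever these restrictions are finite. It follows that a.s., as identities in $[0,\infty]$:
\begin{itemize}
\item $P_{s,t}$ is the sum of the $\cP_g$-measures of the pieces;
\item $P_{0,t}=P_{0,s}+P_{s,t}$.
\end{itemize}
By translation invariance, $P_{s,s+\cdot}$ is therefore independent of the past and distributed as $P_{0,\cdot}$.

If $P_{0,t}=\infty$ a.s.\ for all $t>0$, then $\cP_g(\cR)=\infty$, $\N_0$-a.e., and there is nothing to prove. Otherwise $P_{0,\cdot}$ is a possibly killed subordinator. It is continuous while finite, since $\widehat W$ is continuous and $\cP_g$ has no atoms. So it is a pure drift $ct$ until it is killed. Hence a.s.\ $P_{s,t}\in\{c(t-s),\infty\}$ for all rational $s<t$.

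On an excursion with $\cP_g(\cR)<\infty$, this gives $\cP_g(\widehat W(O))\le c\operatorname{Leb}(O)$ for every open set of times $O$. The conclusion follows by the outer regularity of Lebesgue measure.
\end{proof}

\subsection{Proof of Theorem \ref{thconst}.}

By Section \ref{exist}, $\kappa=\kappa(g_0)$. Put $L=\log\log1/r$, $\lambda_r=\varphi^{-1}((L/r)^2)$ and $\beta=\frac{\bgamma-1}{2\bgamma}$. Then $g_0=L/\lambda_r$, and $r\sqrt{\varphi(t\lambda_r)}\sim t^\beta L$ for $t>0$. Define
\[
\mathcal I_a(y)=\sup_{t>0}\big(a\sqrt2\,t^\beta-ty\big).
\]
The equation $\mathcal I_1(y)=1$ has the unique solution $y_*=\frac\beta{1-\beta}\big(2(1-\beta)^2\big)^{1/(2\beta)}$, which is the announced constant. This is the constant of the corresponding law of the iterated logarithm for subordinators \cite[Chapter III]{Be}. We use the classical estimate $\log\E_0[e^{-t\chi(r)}]\sim-r\sqrt{2t}$ as $r^2t\to\infty$, where $\chi(r)$ is the exit time of $B(0,r)$.

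\emph{Lower bound.} Fix $a<1$. By Lemma \ref{hit}(i), $\psi'(w_{r,t\lambda_r})\ge(1-o(1))\varphi(t\lambda_r)$ on $B(0,ar)$. Keeping only the times before $\chi(ar)$ in \eqref{lap}, we get
\[
\Q[e^{-t\lambda_rX(r)}]\le\exp\big(-(a\sqrt2\,t^\beta-o(1))L\big).
\]
Hence $\Q(X(r)\le yg_0(r))\le\exp(-(\mathcal I_a(y)-o(1))L)$. For $y<y_*$ and $a$ close to $1$, this is summable along every geometric sequence of radii. Since $g_0$ is regularly varying, the Borel--Cantelli lemma gives $\kappa\ge y_*$.

\emph{Upper bound.} Fix $y>y_*$, and choose $a\in(1,2]$ with $\mathcal I_a(y)<1$. The bound preceding \eqref{T} and the inequality $\vartheta\ge\chi$ give
\[
L^{-1}\log\Q[e^{-t\lambda_rT(ar)}]\longrightarrow-a\sqrt2\,t^\beta\qquad\text{for all }t>0 .
\]
Under the law tilted by $e^{-t\lambda_rT(ar)}$, the ratio $\lambda_rT(ar)/L$ thus converges in probability to $a\sqrt2\beta t^{\beta-1}$. Choose $t$ so that this limit is slightly smaller than $y$. Undoing the tilt yields
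\[
\Q(T(ar)\le yg_0(r))\ge\exp\big(-(\mathcal I_a(y)+o(1))L\big).
\]
By Potter's bounds, every small radius is a record and a contact up to constant factors. So \eqref{cutA} holds for all small $r$. Lemma \ref{trials} therefore applies with $x=yg_0$ and $J=\{r_n:N/2\le n\le N\}$, and it gives $\kappa\le y$.

Finally, for $\psi(v)=v^2$ we have $g_0=4r^4L^{-3}$ and $y_*=27/64$. \qed

\subsection{Dimension of the range of the $\psi$-SBM.}

We now prove Theorem \ref{thdim}. For $d\le2$, $\bR$ has positive Lebesgue measure, as shown above. Let $d\ge3$ and put $D=2+2/(\bgamma_d-1)$. Recall that $\Psi$ has lower index $\bgamma_d-1$. By the Poisson representation and the countable stability of $\dim_p$, it suffices to show that $\dim_p\cR=D$, $\N_0$-a.e.

Fix $K>1$, and define $v$ by $\Psi(v)=r^{-2}$. Consider the grid cubes of diameter $r$ that meet $\cR\cap\{1/K\le|x|\le K\}$. By Lemma \ref{hit}(iii), the integral of their number under $\N_0$ is
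\[
\lesssim_Kr^{-2}v\,(\log v)^{d-2}\le r^{-D-o(1)} .
\]
By the Borel--Cantelli lemma along $r=r_n$, this set has upper box dimension at most $D$. Hence $\dim_p\cR\le D$.

Conversely, choose $v\to\infty$ along a sequence that realises the lower index of $\Psi$, and put $r=\Psi(v)^{-1/2}/\log v$. Then $vr^{-2}=r^{-D+o(1)}$. By Lemma \ref{mass}(i), for $0<D'<D$ and $t>0$ we have $\liminf_{r\to0}r^{-D'}\cM_t^*(B(0,r))=0$ a.s. By \eqref{palm} and Lemma \ref{dens}, the $D'$-dimensional packing measure of $\cR$ is infinite. Hence $\dim_p\cR\ge D$. \qed

\end{document}
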